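\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newcommand{\Y}{\operatorname{Y}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sdet}{\operatorname{sdet}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\ot}{\otimes}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\half}{\tfrac12}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\title{\bf A SHORT PROOF OF THE CLASSIFICATION\\ OF FINITE-DIMENSIONAL IRREDUCIBLE\\ REPRESENTATIONS OF TWISTED YANGIANS}
\author{Claude}
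\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}\\
We give a new proof of Molev's classification of the finite-dimensional irreducible
representations of the twisted Yangians of types $B$, $C$ and $D$. The matrix of generators,
evaluated at a root of the highest weight of a module $V$, is a degenerate intertwining operator on
$\C^N\ot V$. The quotient by its kernel contains a highest vector of explicit weight, and the
classification follows by induction. The proof needs no irreducibility theorem for tensor products
and does not assume the classification for the ordinary Yangian.

\section*{0. Introduction}

The finite-dimensional irreducible modules over a Yangian are labelled by tuples of monic
polynomials. This theorem of Drinfeld [D2] rests on the case of $\gl(2)$, which was settled by
Tarasov [T]. The twisted Yangians $\Y^+(N)$ and $\Y^-(N)$ of Olshanski [O] are coideal subalgebras
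of the Yangian $\Y(N)$ of $\gl(N)$, attached to $\oa(N)$ and $\spa(N)$. Molev [M1] classified their
finite-dimensional irreducible modules. Each of them has a highest weight, and the weights that
occur are described by monic polynomials and, in the orthogonal case, one more parameter. Later
work, such as [GRW] and [KNP], takes this theorem as an input.

Nearly all the work lies in proving that the conditions on the weight are necessary for the four
algebras $\Y(2)$, $\Y^-(2)$, $\Y^+(2)$ and $\Y^+(3)$. In [M1] each of them has its own argument for the
rationality of the weight. For the first three, the roots of the weight are then put in a special
order and an associated tensor product is shown to be irreducible, by the method of [T]. For
$\Y^+(3)$ one builds a family of $\Y^+(2)$-singular vectors with the help of the Sklyanin comatrix and
analyses their weights modulo $\Z$. The book [M2, Chapter 4] follows the same plan, and we know of no
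other proof. Gradov and Ilin [GI] have recently given a different argument for the Yangian of
$\mathfrak{sl}(2)$; it does not cover the twisted case.

We replace these steps by one mechanism. Let $V$ be a finite-dimensional irreducible module. After
rescaling, the matrix $S(u)$ of generators acts on $V$ as a polynomial $K(u)$. The reflection equation
says that each value $K(w)$ intertwines two module structures on $\C^N\ot V$. If $w$ is a root of the
highest weight, then $K(w)$ kills the top vector of $\C^N\ot V$. The quotient by the kernel is still
finite-dimensional, and a few lines of calculation exhibit a highest vector in it. In the basic case
the new weight is the old one with the root $w$ moved to $w-1$. This removes a factor from the Drinfeld
polynomial, and induction does the rest.

Section 1 lists the structural facts that we quote, all from [MNO]. In Section 2 we show that every
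finite-dimensional irreducible module has a highest weight (Theorem 2.2) and construct such modules.
Section 3 contains a single rationality argument for all $N$ and the descent just described (Lemma 3.3).
Sections 4, 5 and 6 treat the series $C$, $D$ and $B$. Theorems 2.2, 4.3, 5.2, 5.4 and 6.2 below are
Theorems 3.3, 4.8, 5.4, 5.9 and 6.7 of [M1], and together they form the whole classification. The
factorization of $\Y^\pm(2)$-modules into tensor products and the related irreducibility criteria,
which [M1] also obtains, are not needed and are not reproved.

The routine parts of the proof follow [M1] and are written out for completeness. These are Section 2,
Lemmas 3.2 and 5.3, and the passage to subalgebras of rank one. Deducing rationality from the uniqueness
of an intertwiner is a familiar device for $R$-matrices, going back to Drinfeld [D1]; see [AV] for
$K$-matrices. Obtaining modules from degenerate intertwiners is the fusion procedure of [KRS]; compare
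[KKKO] and [KNP]. Moving one root by tensoring with $\C^N$ resembles the translation functors of [BK].
The new ingredients are Lemma 3.3, the three inductions based on it, and the deduction of the $\Y(2)$
case from that of $\Y^-(2)$.

\section*{1. Definitions and preliminary results}

Let $N\ge2$ and $n=[N/2]$. Indices run from $-n$ to $n$, with $0$ omitted when $N$ is even. We write $e_i$
for the basis vectors of $\C^N$ and $E_{ij}$ for the matrix units. Upper signs refer to $\g(N)=\oa(N)$
and lower signs to $\g(N)=\spa(N)$. Put $\theta_{ij}=1$ in the first case and $\theta_{ij}=\sgn i\,\sgn j$
in the second, and let $E_{ij}^{\,t}=\theta_{ij}E_{-j,-i}$. Set
\[
\PP=\sum_{i,j} E_{ij}\ot E_{ji},\quad \QQ=\sum_{i,j}\theta_{ij}E_{ij}\ot E_{-i,-j},\quad
R(u)=1-\PP u^{-1},\quad R^t(u)=1-\QQ u^{-1}.
\]

The Yangian $\Y(N)$ is generated by the coefficients of a matrix $T(u)=(t_{ij}(u))=1+O(u^{-1})$, with the
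relations
\[
(u-v)[t_{ij}(u),t_{kl}(v)]=t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u)=t_{il}(v)t_{kj}(u)-t_{il}(u)t_{kj}(v).
\tag{1.1}
\]
The two forms are equivalent. Each shift $T(u)\mapsto T(u+a)$ is an automorphism. Every
$\gl(N)$-module is a $\Y(N)$-module via $t_{ij}(u)\mapsto\delta_{ij}+E_{ij}u^{-1}$.

The twisted Yangian $\Y^\pm(N)$ is generated by the coefficients $s_{ij}^{(r)}$ of a matrix
$S(u)=(s_{ij}(u))=1+O(u^{-1})$, subject to the reflection equation and the symmetry relation:
\begin{gather}
R(u-v)S_1(u)R^t(-u-v)S_2(v)=S_2(v)R^t(-u-v)S_1(u)R(u-v),\tag{1.2}\\
\theta_{ij}s_{-j,-i}(-u)=s_{ij}(u)\pm\frac{s_{ij}(u)-s_{ij}(-u)}{2u}.\tag{1.3}
\end{gather}
Entry by entry, (1.2) reads
\[
\begin{aligned}
{}[s_{ij}(u),s_{kl}(v)]={}&\frac1{u-v}\bigl(s_{kj}(u)s_{il}(v)-s_{kj}(v)s_{il}(u)\bigr)\\
&-\frac1{u+v}\bigl(\theta_{k,-j}s_{i,-k}(u)s_{-j,l}(v)-\theta_{i,-l}s_{k,-i}(v)s_{-l,j}(u)\bigr)\\
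&+\frac{\theta_{i,-j}}{u^2-v^2}\bigl(s_{k,-i}(u)s_{-j,l}(v)-s_{k,-i}(v)s_{-j,l}(u)\bigr).
\end{aligned}\tag{1.4}
\]
In particular, the series $s_{ij}(u)$ with $|i|,|j|\le1$ satisfy the relations of $\Y^\pm(2)$ or $\Y^+(3)$,
according to the parity of $N$.

For an even series $\psi(u)\in1+u^{-2}\C[[u^{-2}]]$, the map $S(u)\mapsto\psi(u)S(u)$ is an automorphism.
Modules that differ by such an automorphism are called \emph{similar}. In the orthogonal case with
$N=2n$, interchanging the indices $1$ and $-1$ gives an involutive automorphism $\sharp$ of $\Y^+(2n)$
and of $\Y(2n)$. We write $V^\sharp$ for the twist of a module $V$ by $\sharp$.

We use the following four facts from [MNO, Sections 3 and 4].

\smallskip
(A) \emph{The Poincar\'e--Birkhoff--Witt (PBW) theorem.} Take the $s_{ij}^{(r)}$ with $i+j>0$, together with
the $s_{i,-i}^{(r)}$ where $r$ is even in the orthogonal case and odd in the symplectic case. For any linear
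order, the ordered monomials in these elements form a basis. We place the generators with $i>j$ first and
those with $i<j$ last.

\smallskip
(B) The elements $F_{ij}=s_{ij}^{(1)}$ span a copy of $\g(N)$, with $F_{ij}$ corresponding to
$E_{ij}-E_{ij}^{\,t}$. Every $\g(N)$-module is a $\Y^\pm(N)$-module via
$s_{ij}(u)\mapsto\delta_{ij}+F_{ij}(u\pm\half)^{-1}$.

\smallskip
(C) If $L$ is a $\Y(N)$-module and $V$ is a $\Y^\pm(N)$-module, then $L\ot V$ is a $\Y^\pm(N)$-module on which the
matrix of generators acts as $T(u)S(u)T^t(-u)$.

\smallskip
(D) For $\Y^+(2)$ one has $(1-\PP)S_1(u)R^t(1-2u)S_2(u-1)=(1-\PP)\sdet S(u)$, where $\sdet S(u)$ is a series
with central coefficients.

\smallskip
The identity in (D) shows that $\sdet S(u)$ is fixed by $\sharp$. Applying it to $e_{-1}\ot e_1$ and using (1.3)
gives
\[
\sdet S(u)=s_{11}(-u)s_{11}(u-1)-s_{1,-1}(u)s_{-1,1}(u-1).\tag{1.5}
\]

For numbers $\omega_i$ with $\omega_{-i}=-\omega_i$, put $H_\omega=-\sum_{i>0}\omega_iF_{ii}$. By (1.4),
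\[
[H_\omega,s_{kl}(u)]=(\omega_l-\omega_k)\,s_{kl}(u).\tag{1.6}
\]
We write $H$ for $H_\omega$ with $\omega_i=i$.

Finally, we fix notation for scalar series. Put
\[
y_w(u)=\frac{u-w+1}{u-w},\qquad p_w(u)=(u-w)(u+w-1),\qquad \sigma(u)=\frac{2u}{2u+1}.
\]
Call a monic polynomial $P$ \emph{symmetric} if $P(u)=P(1-u)$. Equivalently, $P$ is a product of factors $p_w$.
As in [M1], the notation $\mu(u)\to\nu(u)$ means that $\mu(u)/\nu(u)=P(u+1)/P(u)$ for a monic polynomial $P$,
that is, $\mu/\nu$ is a product of factors $y_w$. The notation $\mu(u)\Ra\nu(u)$ means that in addition $P$ is
symmetric. The polynomial $P$ is unique, since a periodic rational function is constant.

For nonzero Laurent series in $u^{-1}$, write $\mu\sim\nu$ if $\mu/\nu$ is even. A symmetric $P$ satisfies
$P(-u)=P(u+1)$. Hence
\[
\mu(-u)\Ra\mu(u)\quad\text{if and only if}\quad \mu\sim P\ \text{ for a symmetric }P,\tag{1.7}
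\]
and two symmetric polynomials related by $\sim$ are equal. Note also that
\[
p_w(u)\,y_w(u)=u^2-(w-1)^2\sim1.\tag{1.8}
\]

\section*{2. Highest weight representations of the twisted Yangians}

\noindent{\bf Definition 2.1.} A nonzero vector $\xi$ in a $\Y^\pm(N)$-module is a \emph{highest vector of weight}
$\mu(u)$ if $s_{ij}(u)\xi=0$ for $i<j$ and $s_{ii}(u)\xi=\mu_i(u)\xi$ for $i\ge0$. Here
$\mu(u)=(\mu_1(u),\dots,\mu_n(u))$ if $N=2n$, and $\mu(u)=(\mu_0(u),\dots,\mu_n(u))$ if $N=2n+1$. All the $\mu_i(u)$
lie in $1+u^{-1}\C[[u^{-1}]]$, and $\mu_0(u)$ is even by (1.3).
\medskip

By the PBW theorem, for every such $\mu(u)$ there is a unique irreducible module $V(\mu(u))$ with a highest
vector $\xi$ of weight $\mu(u)$. It is a subquotient of every module that contains a highest vector of this
weight. It is spanned by monomials in the $s_{ij}^{(r)}$ with $i>j$, applied to $\xi$. So $H$ is diagonalizable
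on it. If $H\xi=h\xi$, then all eigenvalues of $H$ lie in $h-\Z_+$, and $h$ has multiplicity one.

The similarity class of $V(\mu(u))$ is determined by the ratios $\mu_{i-1}/\mu_i$ together with, for even $N$,
the class of $\mu_1$ modulo $\sim$.

\begin{stmt}{Theorem 2.2}
Every finite-dimensional irreducible $\Y^\pm(N)$-module is isomorphic to some $V(\mu(u))$. A vector of
$V(\mu(u))$ that is killed by all $s_{ij}(u)$ with $i<j$ is a multiple of $\xi$. In particular, the highest vector
is unique up to a scalar, and $\mu(u)$ is unique.
\end{stmt}

\begin{pf}
Let $U$ be the eigenspace of $H$ for an eigenvalue with maximal real part. By (1.6), the $s_{ij}(u)$ with $i<j$
kill $U$, and the $s_{ii}(u)$ preserve it. Restrict (1.4) for $[s_{ii}(u),s_{kk}(v)]$ to $U$, where $0\le i\le k$.
If $i<k$, it says that the commutator vanishes. If $i=k$, it says that the commutator vanishes after
multiplication by $u-v-1$ (for $i>0$) or by $(u-v-1)(u+v+1)$ (for $i=0$). So these operators commute on $U$, and
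a common eigenvector is a highest vector.

Now let a vector of $V(\mu(u))$ be killed by all $s_{ij}(u)$ with $i<j$. The same is true of its components in the
eigenspaces of $H$. By the PBW theorem, a component with eigenvalue other than $h$ generates a submodule that does
not contain $\xi$. Such a component is therefore zero.
\end{pf}

\begin{stmt}{Proposition 2.3}
Let $\eta\neq0$ be a vector in a $\Y(N)$-module with $t_{ij}(u)\eta=0$ for $i<j$ and $t_{ii}(u)\eta=\lambda_i(u)\eta$.
If $\xi$ is a highest vector of weight $\mu(u)$, then $\eta\ot\xi$ is a highest vector whose weight has the
components $\lambda_i(u)\lambda_{-i}(-u)\mu_i(u)$.
\end{stmt}

\begin{pf}
By (1.3) it suffices to compute
\[
s_{ij}(u)(\eta\ot\xi)=\sum_{a,b}\theta_{bj}\,t_{ia}(u)t_{-j,-b}(-u)\eta\ot s_{ab}(u)\xi
\]
for $i\le j$ and $i+j\ge0$. A nonzero term must have $a\ge b\ge j$. If $a>i$, then also $a>-j$, so $t_{ia}(u)$ and
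$t_{-j,a}(u)$ both kill $\eta$. The term then vanishes by the second form of (1.1). Only the term with $a=b=i=j$
remains.
\end{pf}

For $1\le j\le n$ and $w\in\C$, let $L_{j,w}$ be the finite-dimensional irreducible $\gl(N)$-module whose highest
weight has $l$th entry $1-w$ for $l<j$ and $-w$ for $l\ge j$.

\begin{stmt}{Proposition 2.4}
Suppose that $V(\nu(u))$ is finite-dimensional and that the series $\kappa_i=\mu_i/\nu_i$ satisfy
\[
\kappa_1(-u)\Ra\kappa_1(u)\to\dots\to\kappa_n(u)\quad(N=2n),\qquad
\kappa_0(u)\to\dots\to\kappa_n(u)\quad(N=2n+1).
\]
Then $V(\mu(u))$ is finite-dimensional. It is similar to the irreducible quotient of the submodule generated by the
product of the highest vectors in a module
\[
L_{j_1,w_1}\ot\dots\ot L_{j_d,w_d}\ot V(\nu(u)).\tag{2.1}
\]
\end{stmt}

\begin{pf}
By Proposition 2.3, tensoring with $L_{j,w}$ multiplies the $l$th component of the weight by $p_w(u)u^{-2}$ if $l\ge j$,
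and by the even series $y_w(u)p_w(u)u^{-2}$ if $l<j$. Take one factor $L_{j,w}$ for each factor $y_w$ of
$\kappa_{j-1}/\kappa_j$. If $N$ is even, take also one factor $L_{1,w}$ for each factor $p_w$ of the symmetric polynomial
$P\sim\kappa_1$.
\end{pf}

We shall mostly apply this to the trivial module and, in the orthogonal case, to the \emph{spinor module}, which is the
irreducible $\oa(N)$-module of highest weight $(-\half,\dots,-\half)$. By (B), the spinor module has $\nu_i(u)=\sigma(u)$
for $i>0$, and $\nu_0(u)=1$ if $N$ is odd.

\section*{3. Rationality and descent}

\begin{stmt}{Proposition 3.1}
If $V=V(\mu(u))$ is finite-dimensional, then there is an even series $\psi(u)\in1+u^{-2}\C[[u^{-2}]]$ such that all the
$\psi(u)\mu_i(u)$ are polynomials in $u^{-1}$.
\end{stmt}

\begin{pf}
Clear the denominators in (1.2) and replace $S_2(v)$ by an unknown $X\in\End(\C^N\ot V)((v^{-1}))$, which acts in the second
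copy of $\C^N$ and in $V$. With $S_1=S_1(u)$, the equation becomes
\begin{multline*}
(u^2-v^2)[S_1,X]+(u-v)(S_1\QQ X-X\QQ S_1)-(u+v)(\PP S_1X-XS_1\PP)\\=\PP S_1\QQ X-X\QQ S_1\PP .
\end{multline*}
Its coefficients at the powers of $u$ form a linear system for $X$ that is defined over $\C(v)$.

Consider a nonzero solution, scaled so that $X=X_0+X_1v^{-1}+\cdots$ with $X_0\ne0$. The coefficient of $v^2$ gives
$[S_1,X_0]=0$. By Schur's lemma, $X_0$ acts only in the second copy of $\C^N$. The coefficients of $u^1v^0$ and $u^0v^1$
now give $[\QQ-\PP,X_0]=0$ and $[\QQ+\PP,X_0]=0$. So $X_0$ commutes with the flip $\PP$ and is a scalar.

It follows that a solution which kills $e_n\ot\xi$ is zero. Hence $S(v)/\mu_n(v)$ is the only solution that fixes
$e_n\ot\xi$. As the unique solution of a linear system over $\C(v)$, it is rational in $v$.

Thus all the ratios $\mu_i/\mu_n$ are rational. So is the eigenvalue of $s_{-n,-n}(u)/\mu_n(u)$ on $\xi$, and hence, by (1.3),
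so is $\mu_n(-u)/\mu_n(u)$. Multiplication by $2/(\mu_n(u)+\mu_n(-u))$ therefore makes all the $\mu_i$ rational. Finally,
multiply by $D(u)D(-u)$, where $D\in1+u^{-1}\C[u^{-1}]$ is a common denominator.
\end{pf}

For the rest of this section $N=2$ or $N=3$, so that $H=-F_{11}$. Put $\rho(u)=u+\half$ in the orthogonal case and $\rho(u)=1$ in
the symplectic case. Let $b(u)$ be a monic polynomial of degree $2k+\deg\rho$. If $N=3$, let $c(u)$ be an even monic polynomial
of degree $2k$. We write $V[b]$ (for $N=2$) or $V[b,c]$ (for $N=3$) for the module $V(\mu(u))$ with
\[
\mu_1(u)=\frac{b(u)}{u^{2k}\rho(u)},\qquad \mu_0(u)=\frac{c(u)}{u^{2k}}.
\]
By Proposition 3.1, every finite-dimensional irreducible module is similar to one of these. Cancelling a factor $u^2-w^2$ from
$b$, and at the same time from $c$ if $N=3$, gives a similar module. We call the data \emph{reduced} if no such cancellation is
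possible. If $\gamma_1,\gamma_2,\dots$ are the roots of $b$, then the eigenvalue of $H$ on $\xi$ is
\[
h=\sum_i\gamma_i\quad\text{(symplectic case)},\qquad h=\half+\sum_i\gamma_i\quad\text{(orthogonal case)}.\tag{3.1}
\]

\begin{stmt}{Lemma 3.2}
The matrix $K(u)=u^{2k}\rho(u)S(u)$ acts on $V[b]$, or on $V[b,c]$, as a polynomial in $u$.
\end{stmt}

\begin{pf}
For $i=1,\dots,k$, let $L_i$ be the irreducible $\gl(N)$-module with highest weight $(\gamma_{2i-1},-\gamma_{2i})$ if $N=2$, and
$(\gamma_{2i-1},\delta_i,-\gamma_{2i})$ if $N=3$, where $c(u)=\prod_i(u^2-\delta_i^2)$. Let $V_0$ be the trivial module in the
symplectic case, and the irreducible $\oa(N)$-module of highest weight $-\gamma_{2k+1}-\half$ in the orthogonal case. These modules
may be infinite-dimensional. By Proposition 2.3, our module is a subquotient of $L_1\ot\dots\ot L_k\ot V_0$. On this product $K(u)$
is a polynomial, by (B) and (C).
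\end{pf}

We record two formulas. The symmetry relation (1.3) gives
\[
K_{-1,-1}(u)\,\xi=\pm\frac{b(u)-(2u+1)\,b(-u)}{2u}\,\xi.\tag{3.2}
\]
For $N=3$ and any weight $\mu(u)$, relation (1.4) gives
\[
s_{01}(u)s_{10}(v)\,\xi=\frac{\mu_1(u)\mu_0(v)-\mu_1(v)\mu_0(u)}{u-v}\,\xi.\tag{3.3}
\]

Let $V=V[b]$ or $V[b,c]$, and let $w\in\C$. The formula $t_{ij}(u)=\delta_{ij}+\theta_{ij}E_{-i,-j}(u+w)^{-1}$ makes $\C^N$ a
$\Y(N)$-module, with $T(u)=R^t(-u-w)$ and $T^t(-u)=R(u-w)$. By (C), $\Y^\pm(N)$ acts on $\C^N\ot V$ through the matrix
\[
\widetilde S(u)=R^t(-u-w)\,S_1(u)\,R(u-w).
\]
Regard $K(w)$ as the operator $\sum_{i,j}E_{ij}\ot K_{ij}(w)$ on $\C^N\ot V$. Multiply (1.2) by $v^{2k}\rho(v)$ and put $v=w$. This gives
\[
K(w)\,\widetilde S(u)=R(u-w)\,S_1(u)\,R^t(-u-w)\,K(w).
\]
Hence $\ker K(w)$ is a submodule, and we can form the module
\[
W=(\C^N\ot V)/\ker K(w).
\]
It is finite-dimensional whenever $V$ is.

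\begin{stmt}{Lemma 3.3 (descent)}
Let $w\ne-\half$ be a root of $b$.

{\rm(i)} Suppose that $u^2-w^2$ does not divide $b$ and, if $N=3$, that $c(w)=0$. Then $W$ has a subquotient similar to $V[b\,y_w]$ if
$N=2$, and to $V[b\,y_w,\;c\,y_w/y_{1-w}]$ if $N=3$.

{\rm(ii)} Suppose that $N=3$ and $c(w)\ne0$. Then $W$ has a highest vector whose weight $\mu'(u)$ satisfies
$\mu'_0/\mu'_1=(\mu_0/\mu_1)\,y_{-w}/y_w$.
\end{stmt}

\noindent
Here $b\,y_w$ is the polynomial $b$ with the root $w$ moved to $w-1$. Likewise, $c\,y_w/y_{1-w}$ is $c$ with the roots $\pm w$ moved to
$\pm(w-1)$.
\medskip

\begin{pf}
Put $\xi_l=e_l\ot\xi$, and write $\equiv$ for congruence modulo $\ker K(w)$. Let $r=-1$ in case (i) and $r=0$ in case (ii). We first check
that
\[
\xi_l\equiv0\quad\text{for }l>r,\qquad \xi_r\not\equiv0.\tag{3.4}
\]
We have $K(w)\xi_l=\sum_{i\ge l}e_i\ot K_{il}(w)\xi$. So $K(w)\xi_1=b(w)\xi_1=0$.

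In case (ii), $K_{00}(w)\xi=(w+\half)c(w)\xi\ne0$, which proves (3.4).

In case (i), the value at $w$ of the scalar in (3.2) is $\mp(2w+1)b(-w)/2w$ if $w\ne0$, and $\pm\frac{db}{du}(0)$ if $w=0$. By the
hypotheses it is nonzero, so $\xi_{-1}\not\equiv0$. If $N=3$, then $K_{00}(w)\xi=0$, and we must also show that $K_{10}(w)\xi=0$. Since
$b(w)=c(w)=0$, this vector is killed by $s_{01}(u)$, by (3.3). It is killed by $s_{-1,0}(u)$ by (1.3), and by $s_{-1,1}(u)$ by (1.6). It lies
in the eigenspace of $H$ for $h-1$, so it vanishes by Theorem 2.2. This proves (3.4).

Now put $\alpha=(u-w)^{-1}$ and $\beta=(u+w)^{-1}$. Let $x_{ij}$ be the entries of $R^t(-u-w)S_1(u)$ and $\tilde s_{ij}$ those of
$\widetilde S(u)$. Omitting the argument $u$, we have
\begin{align}
x_{ij}\,\xi_l&=e_l\ot s_{ij}\xi+\beta\,\theta_{i,-l}\,e_{-i}\ot s_{-l,j}\xi,\tag{3.5}\\
\tilde s_{ij}\,\xi_l&=x_{ij}\,\xi_l-\alpha\,x_{il}\,\xi_j.\tag{3.6}
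\end{align}
The kernel is a submodule, so (3.4) and (3.6) give $x_{ij}\xi_l\equiv\alpha\,x_{il}\xi_j$ whenever $l>r$. Use this twice, or substitute it
into (3.6). As $1-\alpha^2$ is invertible, we obtain
\[
x_{ij}\,\xi_l\equiv0\quad(j,l>r),\qquad\quad \tilde s_{ij}\,\xi_r\equiv(1-\alpha^2)\,x_{ij}\,\xi_r\quad(j>r).\tag{3.7}
\]

(i) Let $j>-1$. By (3.5), $x_{ij}\xi_{-1}=e_{-1}\ot s_{ij}\xi+\beta\theta_{i1}e_{-i}\ot s_{1j}\xi$. If $i<1$, then the relation
$x_{1j}\xi_{-i}\equiv0$ reads $e_{-i}\ot s_{1j}\xi\equiv-\beta\theta_{1i}\,e_{-1}\ot s_{ij}\xi$. Therefore
\[
\tilde s_{ij}\,\xi_{-1}\equiv
\begin{cases}
(1-\alpha^2)(1-\beta^2)\,e_{-1}\ot s_{ij}\xi&\text{if }i<1,\\
(1-\alpha^2)(1+\beta)\,e_{-1}\ot s_{ij}\xi&\text{if }i=1.
\end{cases}
\]
So $\xi_{-1}$ is a highest vector of $W$. Divide its weight by the even series $(1-\alpha)(1+\beta)$. The result has the components
$(1+\alpha)\mu_1$ and, for $N=3$, $(1+\alpha)(1-\beta)\mu_0$. It remains to note that $1+\alpha=y_w$ and $1-\beta=1/y_{1-w}$.

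(ii) By (3.5)--(3.7),
\[
\tilde s_{i1}\,\xi_0\equiv(1-\alpha^2)\,e_0\ot s_{i1}\xi,\qquad
\tilde s_{i0}\,\xi_0=(1-\alpha)\bigl(e_0\ot s_{i0}\xi+\beta\mu_0\,\xi_{-i}\bigr).
\]
Since $\xi_1\equiv0$, the vector $\xi_0$ is a highest vector of $W$, with $\mu_1'=(1-\alpha^2)\mu_1$ and $\mu_0'=(1-\alpha)(1+\beta)\mu_0$. The
ratio $\mu_0/\mu_1$ has been multiplied by $(1+\beta)/(1+\alpha)=y_{-w}/y_w$.
\end{pf}

\section*{4. Representations of $\Y^-(2n)$}

\begin{stmt}{Theorem 4.1}
The $\Y^-(2)$-module $V(\mu(u))$ is finite-dimensional if and only if $\mu(-u)\Ra\mu(u)$.
\end{stmt}

\begin{pf}
The condition is sufficient by Proposition 2.4. For the converse, by (1.7) we must show that if $V[b]$ is finite-dimensional, then $b\sim P$ for
a symmetric $P$. The number $h$ is a highest weight of a finite-dimensional $\spa(2)$-module, so $h\in\Z_+$. We use induction on $h$.

We may assume that $b$ is reduced and $b\ne1$. By (3.1), $b$ has a root $w$ with $\re w\ge0$. By Lemma 3.3(i), $V[b\,y_w]$ is finite-dimensional,
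and for it $h$ is replaced by $h-1$. So $h\ge1$, and by induction $b\,y_w\sim P$ for a symmetric $P$. By (1.8), $b\sim P\,p_w$.
\end{pf}

The next proposition holds for all the twisted Yangians. It takes the place of the Drinfeld--Tarasov theorem.

\begin{stmt}{Proposition 4.2}
If the $\Y^\pm(N)$-module $V(\mu(u))$ is finite-dimensional, then $\mu_1(u)\to\dots\to\mu_n(u)$.
\end{stmt}

\begin{pf}
Take $\omega_i=\sgn i$, and let $U$ be the eigenspace of $H_\omega$ that contains $\xi$. This is the top eigenspace. By (1.6), it is preserved by the
$s_{kl}(u)$ and killed by the $s_{-k,l}(u)$ for $k,l>0$. So for positive indices, the last two lines of (1.4) vanish on $U$, and (1.4) turns into (1.1).

Fix $1\le i<n$. Renaming the indices $i,i+1$ as $-1,1$, we make $U$ a finite-dimensional $\Y(2)$-module. Twist it by the shift $T(u)\mapsto T(u+a)$ and
tensor it with the trivial $\Y^-(2)$-module. By Proposition 2.3, $\xi$ becomes a highest vector of weight $\mu_{i+1}(a+u)\mu_i(a-u)$. Put
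$g=\mu_i/\mu_{i+1}$, which is rational by Proposition 3.1. Theorem 4.1 gives a monic polynomial $P$ with
\[
\frac{g(a+u)}{g(a-u)}=\frac{P(u+1)}{P(u)}.
\]
Choose $a$ with large positive imaginary part. Then all zeros and poles of $g(a+u)$ lie in the open lower half-plane, and those of $g(a-u)$ lie in the
upper one. Let $P_-$ be the monic factor of $P$ that collects its roots in the open lower half-plane. The functions $g(a+u)$ and $P_-(u+1)/P_-(u)$ have the
same zeros and poles, and both equal $1$ at infinity. So they coincide, and $\mu_i(u)\to\mu_{i+1}(u)$.
\end{pf}

\begin{stmt}{Theorem 4.3}
The $\Y^-(2n)$-module $V(\mu(u))$ is finite-dimensional if and only if
\[
\mu_1(-u)\Ra\mu_1(u)\to\mu_2(u)\to\dots\to\mu_n(u).
\]
\end{stmt}

\begin{pf}
The vector $\xi$ is a highest vector of weight $\mu_1(u)$ for $\Y^-(2)$. So the condition is necessary by Theorem 4.1 and Proposition 4.2. It is sufficient
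by Proposition 2.4, applied to the trivial module.
\end{pf}

\section*{5. Representations of $\Y^+(2n)$}

Let $V=V(\mu(u))$ be a finite-dimensional $\Y^+(2)$-module. By Theorem 2.2, $V^\sharp\simeq V(\mu^\sharp(u))$ for a unique series $\mu^\sharp(u)$. We say that
$\mu^\sharp(u)$ is \emph{well-defined} precisely when $V(\mu(u))$ is finite-dimensional. Let $\zeta\in V$ be the highest vector of $V^\sharp$, so that
\[
s_{1,-1}(u)\zeta=0,\qquad s_{-1,-1}(u)\zeta=\mu^\sharp(u)\zeta .
\]
Since $\sharp$ changes the sign of $H$, the vector $\zeta$ spans the lowest eigenspace of $H$ in $V$. By (1.6), its eigenvalue is $h-2m$ with $m\in\Z_+$. We call
$m$ the \emph{depth} of $V$. As $\oa(2)$ is abelian, $h$ can be any complex number, so we use induction on the depth instead.

\begin{stmt}{Lemma 5.1}
If $V(\mu(u))$ is finite-dimensional of depth $m$, then there are a symmetric polynomial $P$ with $\deg P\le2m$ and a number $\gamma\in\C$ such that
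\[
\mu(u)\sim P(u)\,\frac{u-\gamma}{u+\half}.\tag{5.1}
\]
\end{stmt}

\begin{pf}
We may assume that $V=V[b]$ with $b$ reduced, of degree $2k+1$. If $k=0$, take $P=1$. Let $k\ge1$. By Lemma 3.2, $K_{-1,-1}(u)\zeta=b^\sharp(u)\zeta$ for a monic
polynomial $b^\sharp$ of degree $2k+1$, and $V^\sharp\simeq V[b^\sharp]$. The central series (1.5) is fixed by $\sharp$, so it acts by the same scalar series on $V$
and on $V^\sharp$. Evaluating it on the two highest vectors gives
\[
b(u)\,b(-u-1)=b^\sharp(u)\,b^\sharp(-u-1).
\]
So we can number the roots $\gamma_i$ of $b$ and $\gamma_i^\sharp$ of $b^\sharp$ in such a way that $\gamma_i^\sharp=\gamma_i$ for $i$ in some set $I$, and
$\gamma_i^\sharp=-1-\gamma_i$ for $i\notin I$. Add the formulas (3.1) for $V$ and $V^\sharp$:
\[
2m=1+\sum_i(\gamma_i+\gamma_i^\sharp)=\sum_{i\in I}(2\gamma_i+1)-2k .
\]
The sum over $I$ is thus positive. Hence $b$ and $b^\sharp$ have a common root $w$ with $\re w>-\half$.

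For this $w$, the operator $K(w)$ kills both $e_1\ot\xi$ and $e_{-1}\ot\zeta$. The element $H$ acts on $\C^2\ot V$ as $(E_{11}-E_{-1,-1})\ot1+1\ot H$, so these two
vectors span its extreme eigenspaces. The eigenvalues of $H$ on $W$ therefore lie between $h-2m+1$ and $h-1$. By Lemma 3.3(i), $V[b\,y_w]$ is finite-dimensional of
depth at most $m-1$; in particular $m\ge1$. By induction, $b\,y_w\sim P(u)(u-\gamma)$ with $P$ symmetric and $\deg P\le2m-2$. By (1.8), $b\sim P(u)p_w(u)(u-\gamma)$.
\end{pf}

We need two elementary remarks. First, comparing the coefficients of $u^{-1}$ in (5.1) gives
\[
h=\half\deg P+\gamma+\half .\tag{5.2}
\]
Second, $p_{-\gamma}(u)(u-\gamma)=(u^2-\gamma^2)(u-\gamma-1)$, so that
\[
u-(\gamma+1)\sim p_{-\gamma}(u)\,(u-\gamma).\tag{5.3}
\]

\begin{stmt}{Theorem 5.2}
The $\Y^+(2)$-module $V(\mu(u))$ is finite-dimensional if and only if there are a monic polynomial $P$ with $P(u)=P(1-u)$ and a number $\gamma\in\C$ with
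$P(-\gamma)\ne0$ such that
\[
\frac{\mu(-u)}{\mu(u)}=\frac{P(u+1)}{P(u)}\cdot\frac{(u+\gamma)(2u+1)}{(u-\gamma)(2u-1)}.\tag{5.4}
\]
The pair $(P,\gamma)$ is then unique, and
\[
\mu^\sharp(u)=\mu(u)\,\frac{u+\gamma+1}{u-\gamma}.\tag{5.5}
\]
\end{stmt}

\begin{pf}
Relation (5.4) is a restatement of (5.1). Let $\C_\gamma$ be the one-dimensional $\oa(2)$-module on which $F_{11}=-\gamma-\half$. Its weight is
$(u-\gamma)/(u+\half)$. Suppose that (5.1) holds with $P=p_{w_1}\cdots p_{w_d}$. By Proposition 2.4, $V(\mu(u))$ is similar to the irreducible subquotient of
\[
M=L_{1,w_1}\ot\dots\ot L_{1,w_d}\ot\C_\gamma
\]
that contains the top vector. Each $L_{1,w}$ is two-dimensional. So $V(\mu(u))$ is finite-dimensional, of depth at most $d$.

Conversely, let $V(\mu(u))$ be finite-dimensional of depth $m$, and take the pair $(P,\gamma)$ of Lemma 5.1. By the previous paragraph, $\deg P=2m$, and no pair
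satisfying (5.1) has a polynomial of smaller degree. If $P(-\gamma)=0$, then $p_{-\gamma}$ divides $P$, and by (5.3) the pair $(P/p_{-\gamma},\gamma+1)$ satisfies (5.1).
Hence $P(-\gamma)\ne0$.

Since $d=m$, the lowest eigenspace of $H$ in $M$, which is a line, survives in the subquotient. So, up to the same even factor as for $\mu(u)$, the series $\mu^\sharp(u)$
is the weight of the top vector of $M^\sharp$. The automorphism $\sharp$ is inner on $\gl(2)$ and changes the sign of $F_{11}$. Thus $M^\sharp$ is $M$ with $\C_\gamma$ replaced
by $\C_{-\gamma-1}$. This proves (5.5).

Finally, let $(P,\gamma)$ and $(P',\gamma')$ be any two pairs as in the theorem. By (5.2), $l=\gamma'-\gamma$ is an integer, and we may assume that $l\ge0$. Applying (5.3)
$l$ times gives $P\sim P'\,p_{-\gamma}\,p_{-\gamma-1}\cdots p_{-\gamma-l+1}$. Both sides are symmetric, so they are equal. Since $P(-\gamma)\neq0$, we get $l=0$ and $P=P'$.
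\end{pf}

\begin{stmt}{Lemma 5.3}
If the $\Y^+(2n)$-module $V=V(\mu(u))$ is finite-dimensional, then $\mu_1^\sharp(u)$ is well-defined and $V^\sharp\simeq V(\mu_1^\sharp(u),\mu_2(u),\dots,\mu_n(u))$.
\end{stmt}

\begin{pf}
Take $\omega_{\pm1}=0$ and $\omega_i=i$ for $|i|\ge2$, and let $U$ be the top eigenspace of $H_\omega$. It is killed by all $s_{kl}(u)$ with $k<l$ and $(k,l)\ne(-1,1)$. By the
PBW theorem, $U$ is the $\Y^+(2)$-module generated by $\xi$. Any nonzero $\Y^+(2)$-submodule of $U$ contains a nonzero vector killed by $s_{-1,1}(u)$, and by Theorem 2.2 this
vector is a multiple of $\xi$. Hence $U\simeq V(\mu_1(u))$.

For $k\ge2$ and $|i|=|j|=1$, every term on the right side of (1.4) for $[s_{ij}(u),s_{kk}(v)]$ kills $U$. So $s_{kk}(v)$ acts on all of $U$ as $\mu_k(v)$. The vector $\zeta\in U$ is
therefore a highest vector of $V^\sharp$ of the stated weight.
\end{pf}

\begin{stmt}{Theorem 5.4}
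Let $n\ge2$. The $\Y^+(2n)$-module $V(\mu(u))$ is finite-dimensional if and only if $\mu_1^\sharp(u)$ is well-defined and one of the following holds:
\begin{align}
\mu_1(-u)&\Ra\mu_1(u)\to\mu_2(u)\to\dots\to\mu_n(u),\tag{5.6}\\
\frac{2u-1}{2u+1}\,\mu_1(-u)&\Ra\mu_1(u)\to\mu_2(u)\to\dots\to\mu_n(u),\tag{5.7}\\
\mu_1^\sharp(-u)&\Ra\mu_1^\sharp(u)\to\mu_2(u)\to\dots\to\mu_n(u),\tag{5.8}\\
\frac{2u-1}{2u+1}\,\mu_1^\sharp(-u)&\Ra\mu_1^\sharp(u)\to\mu_2(u)\to\dots\to\mu_n(u).\tag{5.9}
\end{align}
\end{stmt}

\begin{pf}
By (1.7), the first arrow in (5.6) says that $\mu_1\sim P_1$ for a symmetric $P_1$. The first arrow in (5.7) says that $\mu_1\sim\sigma P_1$. So (5.6) and (5.7) are sufficient, by
Proposition 2.4 for the trivial and the spinor module respectively. Twisting by $\sharp$ and using Lemma 5.3 shows that (5.8) and (5.9) are sufficient too.

Conversely, let $V=V(\mu(u))$ be finite-dimensional. By Lemma 5.3, $\mu_1^\sharp(u)$ is well-defined. Proposition 4.2, applied to $V$ and to $V^\sharp$, gives all the simple arrows
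in (5.6)--(5.9). Let $(P,\gamma)$ be the pair attached to $\mu_1(u)$ by Theorem 5.2. Since $n\ge2$, the eigenvalues of $F_{11}$ on a finite-dimensional $\oa(2n)$-module lie in
$\half\Z$. So $\gamma\in\half\Z$ by (5.2).

If $\gamma\ge-\half$, then by repeated use of (5.3) we can lower $\gamma$ in (5.1) to $-\half$ or to $0$, at the cost of multiplying $P$ by factors $p_w$. This gives (5.6) or (5.7).
If $\gamma<-\half$, then by (5.5) the series $\mu_1^\sharp(u)$ satisfies (5.1) with the parameter $-\gamma-1>-\half$. The same argument then gives (5.8) or (5.9).
\end{pf}

\section*{6. Representations of $\Y^+(2n+1)$}

For $\Y^+(3)$, the similarity class of $V(\mu(u))$ is determined by the single ratio $f=\mu_0/\mu_1$. Call $f$ \emph{admissible} if it is a product of factors $y_w$, possibly
multiplied once by $\sigma^{-1}=(u+\half)/u$. If $f$ is admissible, then so is $fy_w$. If an admissible $f$ has a pole at $x\ne0$, then $y_x$ is one of its factors, so $f/y_x$ is
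admissible.

\begin{stmt}{Proposition 6.1}
If the $\Y^+(3)$-module $V=V(\mu(u))$ is finite-dimensional, then $f=\mu_0/\mu_1$ is admissible.
\end{stmt}

\begin{pf}
We may assume that $V=V[b,c]$, so that
\[
f(u)=\frac{(u+\half)\,c(u)}{b(u)}.
\]
We use induction on
\[
\ell(b)=\sum_i\max\bigl(0,\lceil\re\gamma_i\rceil\bigr),
\]
where the $\gamma_i$ are the roots of $b$. Cancellation does not increase $\ell(b)$, so we may assume that $(b,c)$ is reduced.

Suppose first that $\ell(b)=0$, that is, $\re\gamma_i\le0$ for all $i$. The number $h$ is the spin of a finite-dimensional $\oa(3)$-module, so $h\in\half\Z_+$. By (3.1), $h=0$ or
$h=\half$. The eigenvalues of $H$ lie in $h-\Z_+$ and $h$ has multiplicity one, so $V$ is irreducible over $\oa(3)$, of dimension $2h+1$. Hence the vectors $s_{10}^{(r)}\xi$ span a
space of dimension at most $2h$.

Write $1/f=1+g_1u^{-1}+g_2u^{-2}+\cdots$, where $g_1=-h$. In the similar module with $\mu_0=1$, formula (3.3) reads $s_{01}^{(q)}s_{10}^{(r)}\xi=-g_{q+r-1}\xi$. So the matrix
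$(g_{q+r-1})_{q,r\ge1}$ has rank at most $2h$. If $h=0$, then $f=1$. If $h=\half$, then the $g_r$ form a geometric progression, so $f=(u-z)/(u-z-\half)$ for some $z$. In this case the
$\gamma_i$ have sum zero, so they all have real part zero. Thus $b(-\half)\ne0$ and $f(-\half)=0$. This gives $z=-\half$ and $f=\sigma^{-1}$.

Now let $\ell(b)>0$, and choose a root $w$ of $b$ with $\re w>0$. Note that $\ell(b\,y_w)=\ell(b)-1$.

If $c(w)=0$, then $u^2-w^2$ divides $c$, and so it does not divide $b$. By Lemma 3.3(i), the module $V[b\,y_w,\,c\,y_w/y_{1-w}]$ is finite-dimensional. Its ratio $f/y_{1-w}$ is admissible
by induction, and hence so is $f$.

If $c(w)\ne0$, then by Lemma 3.3(ii) the irreducible modules with the ratio
\[
f'=f\,\frac{y_{-w}}{y_w}=\frac{(u+\half)\,c(u)}{b_1(u)},\qquad b_1(u)=b(u)\,\frac{(u-w+1)(u+w)}{(u-w)(u+w+1)},
\]
are finite-dimensional. There are two cases.

(a) \emph{Suppose that $b(-w-1)=0$.} Then $b_1$ is a polynomial. It is obtained from $b$ by replacing the roots $w,\,-w-1$ by $w-1,\,-w$. So $\ell(b_1)=\ell(b)-1$, and $f'$ is admissible by
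induction. Moreover, $f'$ has a pole at $-w$. Indeed, $c(-w)\ne0$, while $b_1$ vanishes at $-w$, and to order at least two if $w=\half$. Hence $f=(f'/y_{-w})\,y_w$ is admissible.

(b) \emph{Suppose that $b(-w-1)\ne0$.} Then $f'$ is the ratio of $V[b_2,c_2]$, where
\[
b_2(u)=\frac{b(u)}{u-w}\,(u-w+1)(u+w)(u-w-1),\qquad c_2(u)=c(u)\bigl(u^2-(w+1)^2\bigr).
\]
Both polynomials vanish at $w+1$, and $b_2(-w-1)\ne0$ because $\re w>0$. Apply Lemma 3.3(i) at the root $w+1$. It gives a finite-dimensional irreducible module with the ratio
$f'/y_{-w}=f/y_w$. This is the ratio of $V[b\,y_w,c]$, so it is admissible by induction. Hence $f$ is admissible.
\end{pf}

\begin{stmt}{Theorem 6.2}
The $\Y^+(2n+1)$-module $V(\mu(u))$ is finite-dimensional if and only if one of the following holds:
\begin{align}
\mu_0(u)&\to\mu_1(u)\to\dots\to\mu_n(u),\tag{6.1}\\
\frac{2u}{2u+1}\,\mu_0(u)&\to\mu_1(u)\to\dots\to\mu_n(u).\tag{6.2}
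\end{align}
\end{stmt}

\begin{pf}
The vector $\xi$ is a highest vector of weight $(\mu_0(u),\mu_1(u))$ for $\Y^+(3)$. So the condition is necessary by Propositions 6.1 and 4.2. It is sufficient by Proposition 2.4, applied to the
trivial module for (6.1) and to the spinor module for (6.2).
\end{pf}

We conclude with the resulting list of similarity classes. In [M1] it is stated in terms of modules over the special twisted Yangians.

\begin{stmt}{Corollary 6.3}
The similarity classes of finite-dimensional irreducible modules are parameterized by the following data, in which all polynomials are monic.
\begin{itemize}
\item For $\Y^-(2n)$: the tuples $(P_1,\dots,P_n)$ with $P_1$ symmetric.
\item For $\Y^+(2)$: the pairs $(P,\gamma)$ with $P$ symmetric and $P(-\gamma)\ne0$.
\item For $\Y^+(2n)$, $n\ge2$: the tuples $(P_1,\dots,P_n,\varepsilon)$ with $P_1$ symmetric and $\varepsilon\in\{1,2,3,4\}$, where $\varepsilon=1$ and $\varepsilon=3$ are identified if
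$P_1(\half)\ne0$.
\item For $\Y^+(2n+1)$: the tuples $(P_1,\dots,P_n,\varepsilon)$ with $\varepsilon\in\{1,2\}$.
\end{itemize}
Every class is realized as in Proposition 2.4, with $V(\nu(u))$ a finite-dimensional irreducible $\g(N)$-module.
\end{stmt}

\begin{pf}
The polynomials $P_i$ come from the arrows in Theorems 4.3, 5.4 and 6.2, and $\varepsilon$ numbers the alternatives. These data determine the similarity class, and all of them occur. It remains to see
when two alternatives overlap.

Relations (6.1) and (6.2) exclude each other, because the coefficient of $u^{-1}$ in $\mu_0/\mu_1$ is an integer in the first case only.

Relation (5.6) says that $\mu_1(u)$ satisfies (5.1) with the pair $(P_1,-\half)$. By (5.3), we reach the pair of Theorem 5.2 by raising the parameter in integer steps, and no step is needed exactly when
$P_1(\half)\ne0$. The other three relations are treated in the same way, using (5.5) for the last two. Thus (5.6)--(5.9) force $\gamma$ to lie in
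\[
-\half+\Z_+,\qquad \Z_+,\qquad -\half-\Z_+,\qquad -1-\Z_+,
\]
respectively. The only overlap is at $\gamma=-\half$, where $\mu_1^\sharp=\mu_1$.

The last claim has been proved along the way, except in the cases (5.8) and (5.9). There, take for $V(\nu(u))$ the irreducible $\oa(2n)$-module of highest weight
$(-\gamma-\half,\gamma+\half,\dots,\gamma+\half)$, which is finite-dimensional. Then $\kappa_1\sim P$ by (5.1), and $\kappa_1/\kappa_2=\mu_1^\sharp/\mu_2$ by (5.5). So Proposition 2.4 applies.
\end{pf}

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{18mm}\setlength{\labelwidth}{16mm}\setlength{\itemsep}{1pt}}
\item[{[AV]}] A. Appel and B. Vlaar, {\sl Trigonometric K-matrices for finite-dimensional representations of quantum affine algebras}, arXiv:2203.16503.

\item[{[BK]}] J. Brundan and A. Kleshchev, {\sl Representations of shifted Yangians and finite $W$-algebras}, Mem. Amer. Math. Soc. {\bf 196} (2008), no. 918.

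\item[{[D1]}] V. G. Drinfeld, {\sl Hopf algebras and the quantum Yang--Baxter equation}, Soviet Math. Dokl. {\bf 32} (1985), 254--258.

\item[{[D2]}] V. G. Drinfeld, {\sl A new realization of Yangians and quantized affine algebras}, Soviet Math. Dokl. {\bf 36} (1988), 212--216.

\item[{[GI]}] M. Gradov and A. Ilin, {\sl Finite-dimensional irreducible representations of Yangians}, arXiv:2610.39589.

\item[{[GRW]}] N. Guay, V. Regelskis and C. Wendlandt, {\sl Representations of twisted Yangians of types B, C, D: I}, Selecta Math. (N.S.) {\bf 23} (2017), 2071--2156.

\item[{[KKKO]}] S.-J. Kang, M. Kashiwara, M. Kim and S. Oh, {\sl Simplicity of heads and socles of tensor products}, Compos. Math. {\bf 151} (2015), 377--396.

\item[{[KNP]}] S. Khoroshkin, M. Nazarov and P. Papi, {\sl Irreducible representations of Yangians}, J. Algebra {\bf 346} (2011), 189--226.

\item[{[KRS]}] P. P. Kulish, N. Yu. Reshetikhin and E. K. Sklyanin, {\sl Yang--Baxter equation and representation theory: I}, Lett. Math. Phys. {\bf 5} (1981), 393--403.

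\item[{[M1]}] A. Molev, {\sl Finite-dimensional irreducible representations of twisted Yangians}, J. Math. Phys. {\bf 39} (1998), 5559--5600; q-alg/9711022.

\item[{[M2]}] A. Molev, {\sl Yangians and Classical Lie Algebras}, Math. Surveys Monogr. {\bf 143}, AMS, Providence, RI, 2007.

\item[{[MNO]}] A. Molev, M. Nazarov and G. Olshanski, {\sl Yangians and classical Lie algebras}, Russian Math. Surveys {\bf 51}:2 (1996), 205--282; hep-th/9409025.

\item[{[O]}] G. Olshanski, {\sl Twisted Yangians and infinite-dimensional classical Lie algebras}, in `Quantum Groups', Lecture Notes in Math. {\bf 1510}, Springer, 1992, pp. 103--120.

\item[{[T]}] V. O. Tarasov, {\sl Irreducible monodromy matrices for the $R$-matrix of the $XXZ$-model and lattice local quantum Hamiltonians}, Theor. Math. Phys. {\bf 63} (1985), 440--454.
\end{list}

\end{document}
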